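\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}

\title{Sharp bounds for induced subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"uhn and Osthus proved that, once a bipartite graph is forbidden as a subgraph, large average degree forces an induced subdivision of $K_h$. Hunter, Milojevi\'c, Morawski and Sudakov recently showed that degree of order $h^{2(s-1)}\log^{7(s-1)}h$ suffices in $K_{s,t}$-free graphs, and degree of order $h\log^5h$ in $C_{2k}$-free graphs with $k\ge3$. They asked for a linear bound in the second case.

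We prove this linear bound for all $k\ge3$, and for $k\ge4$ we show that the threshold is $(2k-2+o(1))h$. For $K_{s,t}$-free graphs we show that average degree $C_s\,t\,(h^2/\log h)^{s-1}$ suffices for all $t$. This is optimal up to the value of $C_s$ whenever $\log h\le t\le h$.
\end{abstract}

\section{Introduction}

To \emph{subdivide} a graph is to replace some of its edges by paths with disjoint interiors. The original vertices are then called \emph{branch vertices}. Mader~\cite{Mader} discovered that a large enough average degree forces a subdivision of $K_h$, and the correct order of this degree, $h^2$, was found by Bollob\'as and Thomason~\cite{BT} and by Koml\'os and Szemer\'edi~\cite{KS}. The extremal examples are dense, and much less is needed if a bipartite graph is forbidden. For instance, Liu and Montgomery~\cite{LM} proved that degree linear in $h$ is enough in $C_4$-free graphs.

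If the subdivision has to be \emph{induced}, then forbidding a bipartite graph becomes necessary. K\"uhn and Osthus~\cite{KO} showed that it is also sufficient. Polynomial bounds for their theorem came two decades later, in work of Du, Gir\~ao, Hunter, McCarty and Scott~\cite{DGHMS}, of Gir\~ao and Hunter~\cite{GH25}, and of Bourneuf, Buci\'c, Cook and Davies~\cite{BBCD}. An exact answer is known when the girth is very large. Gir\~ao and Hunter~\cite{GH26} proved that minimum degree $h-1$ and girth $10^8$ force an induced subdivision of $K_h$ for large $h$, and Kuang and Wang~\cite{KW} obtained this for all $h\ge4$ with girth $8\cdot10^6$.

Let $\tau(F,h)$ be the supremum of the average degrees of $F$-free graphs with no induced subdivision of $K_h$. We are concerned with the following question.
\begin{quote}
\emph{How does $\tau(F,h)$ grow with $h$ when $F$ is a complete bipartite graph or an even cycle?}
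\end{quote}
The best previous results are due to Hunter, Milojevi\'c, Morawski and Sudakov~\cite{HMMS}, who proved that
\[
\tau(K_{s,t},h)=O_{s,t}\big(h^{2(s-1)}\log^{7(s-1)}h\big)\qquad\text{and}\qquad \tau(C_{2k},h)=O_k(h\log^5h)\quad(k\ge3).
\]
They posed the problem of proving a linear bound for even cycles, and also raised the removal of the logarithms for $K_{s,t}$. We do both, and go further in each case. For $K_{s,t}$ the logarithm in fact belongs in the denominator.

\begin{theorem}\label{thm:kst}
For every $s\ge2$ there is a constant $C_s$ such that, for all $t\ge s$ and $h\ge2$, every $K_{s,t}$-free graph of average degree at least
\[
C_s\,t\Big(\frac{h^2}{\log h}\Big)^{s-1}
\]
contains an induced subdivision of every graph on $h$ vertices.
\end{theorem}

For even cycles of length at least eight we also find the leading constant.

\begin{theorem}\label{thm:cycle}
Let $k\ge3$ and $\eps>0$, and let $h$ be sufficiently large. A $C_{2k}$-free graph $G$ of average degree $d$ contains an induced subdivision of every graph on $h$ vertices in each of the following cases:
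\begin{enumerate}
\item $k=3$ and $d\ge Ch$, where $C$ is an absolute constant;
\item $k\ge4$ and $d\ge(2k-2+\eps)h$;
\item $k\ge4$, $G$ has girth at least $5$, and $d\ge(1+\eps)h$.
\end{enumerate}
\end{theorem}

By the third part, an asymptotic form of the results of~\cite{GH26,KW} holds already at girth $9$, and with average degree in place of minimum degree. Combined with the constructions below, the theorems give
\[
\tau(C_6,h)=\Theta(h),\qquad \tau(C_{2k},h)=(2k-2+o(1))h\quad(k\ge4),
\]
\[
\tau(K_{s,t},h)=\Theta_s\big(t(h^2/\log h)^{s-1}\big)\quad(\log h\le t\le h).
\]
For fixed $t$ we do not know whether Theorem~\ref{thm:kst} is tight; see Section~\ref{sec:remarks}.

We first give the lower bound for cycles. For large $h$, take an $(h-2k)$-regular $(2k-1)$-uniform hypergraph of girth greater than $h$ (see~\cite{FLSUW}) and replace each hyperedge by a clique. In the resulting graph, every cycle of length at most $h$ lies in one clique, so it has at most $2k-1$ vertices. Thus the graph is $C_{2k}$-free, and among any $h$ vertices there is one adjacent to at most $2k-2$ of the others. In an induced subdivision of $K_h$, some branch vertex would therefore have $h-2k+1$ pairwise non-adjacent neighbours. But each neighbourhood is covered by $h-2k$ cliques. Hence $\tau(C_{2k},h)\ge(2k-2)(h-2k)$.

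For $K_{s,t}$ we use a random graph, as in~\cite{HMMS}, but keep track of the logarithms. Let $s\le t\le h$ with $h$ large in terms of $s$, and put $q=100s\log h/h^2$ and $n=\lfloor tq^{-s}h^{-3s^2/t}/e\rfloor\le h^{2s+1}$. In $G(n,q)$, the probabilities of finding a $K_{s,t}$, a set of $h$ vertices spanning at least $h^2/8$ edges, or an independent set of size $a=\lceil h^2/4\rceil$ are at most
\[
n^s(enq^s/t)^t,\qquad n^h2^{h^2}q^{h^2/8},\qquad \big(ne^{-q(a-1)/2}\big)^a,
\]
respectively, and all three tend to zero. A graph avoiding the last two configurations has no induced subdivision of $K_h$: at least $a$ edges would be subdivided, and one interior vertex from each would give an independent set. If $nq\ge1$, the average degree is at least $nq/2$ with high probability. Therefore
\[
\tau(K_{s,t},h)=\Omega_s\big(h^{-3s^2/t}\cdot t(h^2/\log h)^{s-1}\big),
\]
a bound which is trivial if $nq<1$. For $t\ge\log h$ the first factor is at least $e^{-3s^2}$.

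\medskip\noindent\textbf{Notation.}
Logarithms are natural unless a base is shown. Two vertices of $G$ \emph{touch} if they are equal or adjacent, and two sets or walks touch if a vertex of one touches a vertex of the other. A subdivision is \emph{proper} if every edge is subdivided. An induced proper subdivision of $K_h$ contains an induced subdivision of every $h$-vertex graph, so this is what we always look for. For a graph $\Gamma$ and $S\subseteq V(\Gamma)$, we write $\vol(S)=\sum_{x\in S}\deg(x)$ and $\pi(x)=\deg(x)/\vol(\Gamma)$. The transition matrix of the simple random walk on $\Gamma$ is $P$, and that of the \emph{lazy} walk is $Q=(I+P)/2$. Walks may stay at a vertex.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:outline} sketches the argument. Section~\ref{sec:irregular} reduces the problem to graphs with at most two degree scales, and Section~\ref{sec:biregular} finds subdivisions in such graphs. The theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:remarks} describes what remains open.

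\section{Proof outline}\label{sec:outline}

As in~\cite{HMMS}, we first regularize the graph, then pass to an expander, and finally connect the branch vertices. Each step must now be carried out without a logarithmic loss.

\medskip\noindent\textbf{Keeping the imbalance:}
A graph of average degree $d$ need not have a nearly regular subgraph of comparable degree~\cite{PRS}. We settle for a bipartite graph whose sides have degrees about $d$ and $Kd$, up to factors polylogarithmic in $K$. Graphs of this kind also play a central role in~\cite{JS}. Because of the forbidden subgraph, the imbalance improves our main estimate by a power of $K$, which pays for these factors.

\medskip\noindent\textbf{Random walks in place of short paths:}
To connect two branch vertices, we start a random walk at each and couple the walks so that they end at the same vertex. The forbidden subgraph makes a walk spread out within four steps. After $u$ further steps, expansion makes the probability of touching a given vertex smaller by a factor of order $u^{-4}$. So even very long walks touch each other hardly more often than walks of bounded length. Random walks have been used before to find disjoint paths~\cite{BFU}, minors~\cite{KN} and rainbow subdivisions~\cite{JLMY} in expanders.

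\medskip\noindent\textbf{Choosing all paths at once:}
We need one connection for each pair of branch vertices, with no two touching. The local lemma provides this if each connection has a small constant number of conflicts in expectation. In the $K_{s,t}$-free case we show that the conflict graph is locally sparse, so that even $c\log h$ expected conflicts can be tolerated. This is the source of the logarithmic gain.

\medskip\noindent\textbf{The constant for even cycles:}
In a $C_{2k}$-free graph, the walks leaving a vertex $v$ through two of its neighbours interfere seriously only if these neighbours are adjacent or have large codegree. Such pairs form a $(2k-2)$-colourable graph on $N(v)$, and we can use almost all of a largest colour class.

\section{Irregular graphs}\label{sec:irregular}

\subsection{Dichotomy}

The following notion lets us treat regular and unbalanced graphs together.

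\begin{definition}[Frame]
Let $K,D\ge1$. Let $A,B\subseteq V(G)$ be sets, not necessarily disjoint, such that every vertex of $A\cup B$ has at most $D$ neighbours in $B$ and at most $KD$ neighbours in $A$. The associated \emph{$(K,D)$-frame} is the bipartite graph $\Gamma$ on disjoint copies of $A$ and $B$ in which $a\in A$ and $b\in B$ are joined if $ab\in E(G)$. Vertices have weight $w=1$ on side $A$ and $w=K$ on side $B$. The \emph{density} of $\Gamma$ is $e(\Gamma)/w(V(\Gamma))$.
\end{definition}

Induced subgraphs of frames are frames. For vertices of a frame, $\deg$ and $\vol$ refer to $\Gamma$, while touching always refers to the underlying vertices of $G$. Thus $\deg(x)\le Dw(x)$, and for every $z\in V(\Gamma)$,
\begin{equation}\label{eq:touch}
\vol(\{x:x\text{ touches }z\})\le(KD+1)D+(D+1)KD\le4KD^2.
\end{equation}

Call $G$ \emph{balanced} if no subgraph has larger average degree than $G$. Every graph has a balanced induced subgraph of at least the same average degree.

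\begin{lemma}[The dichotomy]\label{lem:dich}
Let $s\ge2$, $0<\eps\le1/100$, let $j_0\ge10/\eps$ be an integer, and let $d$ be sufficiently large in terms of these. Let $G$ be a balanced $K_{s,t}$-free graph of average degree $d\ge\max\{h,t\}$ with no induced proper subdivision of $K_h$. Then $G$ has a $(K,D)$-frame of density at least $(1+1/L)\rho$, where $L=D/\rho$ and either
\begin{enumerate}
\item $K=1$, $D=2^{j_0}d$ and $\rho=(1/2-\eps)d$, or
\item $K=2^j$, $D=j^3d$ and $\rho=d/(5j^2)$ for some $j_0\le j\le7s\log_2d$.
\end{enumerate}
\end{lemma}

The upper bound on $j$ comes from the next lemma, which we prove afterwards.

\begin{lemma}\label{lem:lop}
Let $G$ be as in Lemma~\ref{lem:dich}. If $X,Y\subseteq V(G)$ are disjoint and each vertex of $X$ has at least $s$ and at most $2d$ neighbours in $Y$, then $|X|\le d^{6s}|Y|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dich} assuming Lemma~\ref{lem:lop}]
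Let $n=|V(G)|$, let $B_j$ be the set of vertices with degree in $(2^jd,2^{j+1}d]$, and put $Y=\bigcup_{j\ge j_0}B_j$ and $U=V(G)\setminus Y$. Then $|B_j|\le2^{-j}n$ and $|Y|\le2^{-j_0}n$. If $U$ spans at least $(1-\eps)nd/2$ edges, then $A=B=U$ gives a frame of density at least $(1-\eps)d/2$. This is the first outcome, since there $1/L\le\eps$.

Otherwise more than $\eps nd/2$ edges meet $Y$. Let $U'$ consist of the vertices of $U$ with more than $2d$ neighbours in $Y$, and let $A=U\setminus U'$. As $G$ is balanced, $2d|U'|\le d(|U'|+|Y|)/2$. So $|U'|\le|Y|$, and $U'\cup Y$ spans at most $d|Y|\le\eps nd/8$ edges. Hence $e(A,Y)\ge3\eps nd/8$.

Let $Y^*$ be the union of the $B_j$ with $j>7s\log_2d$, so that $|Y^*|\le nd^{-7s}$. By Lemma~\ref{lem:lop}, at most $n/d$ vertices of $A$ have $s$ or more neighbours in $Y^*$. Thus $e(A,Y^*)\le(s+2)n\le\eps nd/8$. Since $\sum_{j\ge j_0}j^{-2}<\eps/4$, there is a $j$ in the required range with $e(A,B_j)\ge nd/j^2$.

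Obtain $B$ from $B_j$ by removing the vertices with more than $j^3d$ neighbours in $B_j$. There are at most $|B_j|/j^3$ of them, and they meet at most $2nd/j^3$ edges. So $e(A,B)\ge nd/(2j^2)$. All vertices of $A\cup B$ have degree at most $2^{j+1}d$ in $G$, so $A$ and $B$ define a $(2^j,j^3d)$-frame. Its total weight is at most $2n$, and so its density is at least $d/(4j^2)$. This is the second outcome.
\end{proof}

\subsection{Very unbalanced pairs}

Following~\cite[Lemma 3.5]{HMMS}, we use random sampling to reduce to the non-induced problem. Counting cliques in the auxiliary graph then completes the proof.

\begin{theorem}[\cite{BT,KS}]\label{thm:BT}
There is an absolute constant $C$ such that every graph of average degree at least $Ch^2$ contains a subdivision of $K_h$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:lop}]
Let $J$ be the graph on $Y$ in which two vertices are joined if they have a common neighbour in $X$. We claim that $J$ is $d^6$-degenerate. If not, then $J-E(G)$ has a subgraph $J'$ of average degree at least $d^6-d$. For each edge $f$ of $J'$ fix a common neighbour $x_f\in X$ of its ends.

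Order $V(G)$ so that each vertex has at most $d$ earlier neighbours, and select every vertex independently with probability $1/(10d)$. Say that $f=yy'$ \emph{survives} if $y,y',x_f$ are selected and none of the following is: the earlier neighbours of $y$ and $y'$ in $Y$, the earlier neighbours of $x_f$ in $X$, and the neighbours of $x_f$ in $Y\setminus\{y,y'\}$. These are at most $5d$ vertices, and they do not include $y,y',x_f$ because $yy'\notin E(G)$. So $f$ survives with probability at least $1/(2000d^3)$.

For some outcome the surviving edges form a graph of average degree $\Omega(d^3)$, which contains a subdivision of $K_h$ by Theorem~\ref{thm:BT}. The ends of the surviving edges form an independent set in $G$. So do the corresponding vertices $x_f$, and each $x_f$ is adjacent to no such end other than those of $f$. Routing each edge $f$ through $x_f$ therefore gives an induced proper subdivision of $K_h$ in $G$. This contradiction proves the claim.

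It follows that $J$ has at most $d^{6(s-1)}|Y|$ cliques of size $s$. Each vertex of $X$ is a common neighbour of such a clique, and each clique has fewer than $t\le d$ common neighbours. Hence $|X|\le d^{6s}|Y|$.
\end{proof}

\section{Nearly biregular graphs}\label{sec:biregular}

Throughout this section $\Gamma$ is a $(K,D)$-frame in a graph $G$. We have two further parameters, $L\ge10$ and $p>0$, and we write
\[
\rho=D/L,\qquad R=KD^2/p,\qquad\theta=C_0L^{40}p,
\]
where $C_0\ge1$ is an absolute constant fixed in Lemma~\ref{lem:walk}.

\subsection{Sublinear expanders}

We use a weighted edge version of the expanders of Koml\'os and Szemer\'edi~\cite{KS}. A polynomially decaying rate of expansion is enough for us.

\begin{definition}[Expander]
The frame $\Gamma$ is an \emph{$(L,p)$-expander} if $\deg(x)\ge\rho w(x)$ for every vertex $x$, and every set $S$ with $R/2\le\vol(S)\le\vol(\Gamma)/2$ satisfies
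\begin{equation}\label{eq:exp}
e(S,V(\Gamma)\setminus S)\ge L^{-4}\big(1+\vol(S)/R\big)^{-1/10}\vol(S).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:exp}
Every $(K,D)$-frame of density at least $(1+1/L)\rho$ has an induced subgraph which is an $(L,p)$-expander of density at least $\rho$.
\end{lemma}

\begin{proof}
Put $a_0=R/(2D)$ and $\phi(a)=1+\frac1L\big(1-\min\{1,(a_0/a)^{1/10}\}\big)$. This function is non-decreasing, with values in $[1,1+1/L]$. Pass to the subgraph induced by a non-empty set $U$ maximizing $\rho'=e(U)/\big(w(U)\phi(w(U))\big)$. Then $\rho'\ge\rho$. Write $W=w(U)$.

If $S\subseteq U$ has weight $a>0$, then $U\setminus S$ spans at most $\rho'(W-a)\phi(W)$ edges, so at least $\rho'a\phi(W)$ edges meet $S$. This gives the bounds on the degrees and on the density. Since $S$ spans at most $\rho'a\phi(a)$ edges, it also gives $e(S,U\setminus S)\ge\rho a(\phi(W)-\phi(a))$.

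Now let $R/2\le\vol(S)\le\vol(U)/2$, and apply the last inequality to the lighter of $S$ and $U\setminus S$. Its weight $a$ satisfies $a_0\le\vol(S)/D\le a\le\vol(S)/\rho$ and $2a\le W$. As $1-2^{-1/10}>1/15$, we obtain
\[
e(S,U\setminus S)\ge\frac{\rho a}{15L}\Big(\frac{a_0}{a}\Big)^{1/10}\ge\frac{\vol(S)}{15L^2}\Big(\frac{2L\vol(S)}{R}\Big)^{-1/10},
\]
which implies~\eqref{eq:exp} because $L\ge10$.
\end{proof}

\subsection{Random walks}

Call a probability distribution $\nu$ on $V(\Gamma)$ \emph{spread} if $\nu(x)\le\deg(x)/R$ for all $x$. This property is preserved by taking mixtures and by steps of the simple or the lazy walk. We say that $\Gamma$ is \emph{spreading} if for every vertex $x$ there is a spread distribution $\nu_x$ with $P^4(x,\cdot)\ge\nu_x/2$. Note that this implies $\vol(\Gamma)\ge R$.

The next lemma is our main estimate. Its point is that the bound does not depend on the size of $\Gamma$. The first part of the proof is a standard spectral profile argument, as in~\cite{GMT}.

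\begin{lemma}\label{lem:walk}
For a suitable absolute constant $C_0$ the following holds. If $\Gamma$ is a spreading $(L,p)$-expander, then there is an $\ell$ such that, for every lazy random walk $Y_0,\dots,Y_\ell$ with $Y_0$ spread,
\begin{enumerate}
\item the law of $Y_\ell$ is within total variation distance $1/100$ of $\pi$, and
\item $\Pr[Y_u\text{ touches }z]\le\theta(u+1)^{-4}$ for all $z\in V(\Gamma)$ and $0\le u\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we check that~\eqref{eq:exp} also holds when $\vol(S)<R/2$. From any vertex, the simple walk is outside such a set $S$ after four steps with probability at least $1/4$. On the other hand, started from $\pi$ conditioned on $S$, it leaves $S$ within four steps with probability at most $4e(S,V(\Gamma)\setminus S)/\vol(S)$. So at least $\vol(S)/16$ edges leave $S$.

Use the inner product $\langle f,g\rangle=\sum_xf(x)g(x)\deg(x)$, for which $Q$ is self-adjoint with spectrum in $[0,1]$. With $\cE(f)=\sum_{xy\in E(\Gamma)}(f(x)-f(y))^2$, we have
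\[
\|Qf\|^2\le\langle f,Qf\rangle=\|f\|^2-\cE(f)/2.
\]
Let $f_u(x)=\Pr[Y_u=x]/\deg(x)$, so that $f_u=Q^uf_0\le1/R$. Put $q_u=R\|f_u\|^2$ and $\Lambda=\vol(\Gamma)/R\ge1$. The sequence $q_u$ is non-increasing, and $q_0\le1$.

Suppose that $q_u\ge8/\Lambda$, and let $g=\max\{f_u-q_u/(4R),0\}$. Since $\langle f_u,1\rangle=1$, we have $\|g\|^2\ge\|f_u\|^2/2$, and the support of $g$ has volume at most $4R/q_u\le\vol(\Gamma)/2$. Applying~\eqref{eq:exp} to the level sets of $g^2$, and then the Cauchy--Schwarz inequality, gives
\[
L^{-4}(q_u/5)^{1/10}\|g\|^2\le\sum_{xy\in E(\Gamma)}|g(x)^2-g(y)^2|\le\sqrt{2\cE(g)}\,\|g\|.
\]
As $\cE(f_u)\ge\cE(g)$, it follows that $q_{u+1}\le q_u\big(1-q_u^{1/5}/(12L^8)\big)$, and so $q_{u+1}^{-1/5}\ge q_u^{-1/5}+1/(60L^8)$. Consequently $q_u\le\max\{8/\Lambda,(60L^8/(u+1))^5\}$ for all $u$.

By~\eqref{eq:exp}, the conductance of $\Gamma$ is at least $\Phi=L^{-4}(2\Lambda)^{-1/10}$. Cheeger's inequality (see~\cite{LP}) says that the spectral gap of $Q$ is at least $\Phi^2/4$. So the total variation distance between $Y_u$ and $\pi$ is at most
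\[
\vol(\Gamma)^{1/2}\,\|f_u-1/\vol(\Gamma)\|\le\Lambda^{1/2}e^{-u\Phi^2/4}.
\]
The first assertion therefore holds with $\ell=\lceil CL^8\Lambda^{1/4}\rceil$ for an absolute constant $C$. For this $\ell$ we have $1/\Lambda=O(L^{32}(\ell+1)^{-4})$, and hence
\begin{equation}\label{eq:l2}
\|Q^uf_0\|^2=O\big(L^{40}(u+1)^{-4}/R\big)\qquad(0\le u\le\ell)
\end{equation}
for every spread initial distribution.

It remains to turn~\eqref{eq:l2} into a pointwise bound. Fix $u\le\ell$ and a vertex $y$, and put $b=\lfloor u/8\rfloor$. Since $Q^4(x,\cdot)\ge\nu_x/32$ for all $x$, induction shows that $Q^{4b}(y,\cdot)$ is a mixture of a spread distribution $\nu'$ and of another distribution, the latter with weight $(31/32)^b$. Writing $f'=\nu'/\deg$, we get
\[
f_u(y)=\sum_xQ^{4b}(y,x)f_{u-4b}(x)\le\frac{(31/32)^b}{R}+\langle f',Q^{u-4b}f_0\rangle\le\frac{(31/32)^b}{R}+\|Q^{2b}f'\|\,\|Q^{2b}f_0\|.
\]
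By~\eqref{eq:l2} this is $O(L^{40}(u+1)^{-4}/R)$. Now~\eqref{eq:touch} gives the second assertion.
\end{proof}

We call a walk as in Lemma~\ref{lem:walk} a \emph{tail}. If $Y$ and $Y'$ are independent tails, then $Y_u$ touches $Y'_{u'}$ with probability at most $\theta(\max\{u,u'\}+1)^{-4}$. Summing over the times, for every vertex $z$ we have
\begin{equation}\label{eq:tail}
\Pr[Y\text{ touches }z]\le2\theta,\qquad\Pr[Y\text{ touches }Y']\le3\theta,
\end{equation}
and for every integer $m\ge1$,
\begin{equation}\label{eq:late}
\sum_{u\ge m}\Pr[Y_u\text{ touches }z]\le\frac{\theta}{m^2},\qquad\sum_{\max\{u,u'\}\ge m}\Pr[Y_u\text{ touches }Y'_{u'}]\le\frac{\theta}{m^2}.
\end{equation}

\subsection{Selecting non-touching paths}\label{sec:select}

Let $v_1,\dots,v_h$ be vertices of $\Gamma$, no two of which touch. An \emph{arm} at $v_i$ is a walk in $\Gamma$ starting at a neighbour of $v_i$. It is \emph{clean} if it touches no $v_j$ with $j\ne i$. A \emph{connector} for $\{i,j\}$ consists of clean arms at $v_i$ and at $v_j$ with the same last vertex.

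Suppose that we have a connector for each pair and that no two of them touch. For each $\{i,j\}$, take a shortest path in $G$ from $v_i$ to $v_j$ whose interior lies in the connector. These paths form an induced proper subdivision of $K_h$. Our connectors will come from the following observation.

\begin{lemma}\label{lem:couple}
For all distinct $i,j\in[h]$, let $W_{ij}$ be a random arm at $v_i$ whose last vertex is within total variation distance $1/100$ of $\pi$. Suppose that some clean outcomes of $W_{ij}$, of total probability at least $9/10$, are declared good. Then for each $e=\{i,j\}$ there is a distribution $\mu_e$ on connectors for $e$ under which both arms are good, and their laws are at most twice those of $W_{ij}$ and $W_{ji}$.
\end{lemma}

\begin{proof}
Couple $W_{ij}$ and $W_{ji}$ so that their last vertices agree with probability at least $49/50$. Condition on the event that they agree and both arms are good, which has probability at least $1/2$.
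\end{proof}

Let $\Omega_e$ be the support of $\mu_e$. The \emph{conflict graph} is defined on the disjoint union of the $\Omega_e$, with two connectors for different pairs adjacent if they touch. We need an \emph{independent transversal}, that is, an independent set with one vertex in each $\Omega_e$.

In the next two lemmas, $\cH$ is any finite graph whose vertex set is partitioned into $r$ independent sets $\Omega_e$, each carrying a probability measure $\mu_e$. We write $\mu=\sum_e\mu_e$, and $N(x)$ for the neighbourhood in $\cH$.

\begin{lemma}\label{lem:lll}
If $\mu(N(x))\le1/8$ for every $x$, then $\cH$ has an independent transversal.
\end{lemma}

\begin{proof}
Choose a vertex from each $\mu_e$ independently. For each edge, consider the event that both its ends are chosen. The events involving a given part have total probability at most $1/8$. So each event, together with those sharing a part with it, has total probability at most $1/4$. Under this condition the asymmetric local lemma~\cite{MR} shows that all the events can be avoided.
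\end{proof}

\begin{lemma}\label{lem:sparse}
Let $0<\gamma\le1$, let $r$ be sufficiently large, and put $\eta=r^{-\gamma}$ and $\lambda=\frac{\gamma}{100}\log r$. Call $x$ and $z$ \emph{similar} if $\mu(N(x)\cap N(z))>\eta$. Suppose that for every vertex $x$,
\begin{enumerate}
\item $\mu(N(x))\le\lambda$,
\item $\mu(N(x)\cap\Omega_e)\le\eta$ for every $e$, and
\item the vertices similar to $x$ have total measure at most $\eta$.
\end{enumerate}
Then $\cH$ has an independent transversal.
\end{lemma}

We prove this by random sparsification, in the spirit of~\cite{LS}. The logarithm is supplied by the following special case of a theorem of Anderson, Bernshteyn and Dhawan on correspondence colouring.

\begin{theorem}[\cite{ABD}]\label{thm:ABD}
Let $F$ be a bipartite graph and let $\Delta$ be sufficiently large. Let $H$ be an $F$-free graph of maximum degree at most $\Delta$, whose vertex set is partitioned into independent sets of size at least $2\Delta/\log\Delta$. If the edges between any two parts form a matching, then $H$ has an independent transversal.
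\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $M=\lceil r^{\gamma/10}\rceil$ and $q=\lceil10/\gamma\rceil$. For each $e$ draw a \emph{list} of $M$ samples from $\mu_e$, all independently. We regard the samples as distinct vertices, with adjacency and similarity inherited from $\cH$. A \emph{defect} at $e$ is either a similar pair with a member in list $e$, or a triple formed by two samples in list $e$ and a common neighbour. We claim that with high probability:
\begin{enumerate}
\item[(a)] every sample has at most $2\lambda M$ neighbours;
\item[(b)] every sample has fewer than $q$ neighbours in each list and is similar to fewer than $q$ other samples, and any two non-similar samples have fewer than $q$ common neighbours;
\item[(c)] for each $e$, there are no $q$ pairwise disjoint defects at $e$.
\end{enumerate}
Statement (a) follows from Chernoff's inequality. After conditioning on the one or two samples concerned, each count in (b) is a sum of independent indicators with mean at most $M\eta$. So it reaches $q$ with probability at most $(M\eta)^q\le r^{-5}$, and there are $O(r^2M^2)$ such counts. Finally, the expected number of defects at $e$ is at most $M^2\eta+M^3\lambda\eta\le r^{-\gamma/2}$. Disjoint sets of samples are independent, so (c) fails at $e$ with probability at most $r^{-\gamma q/2}\le r^{-5}$.

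Fix such an outcome. By (c), for each $e$ there is a set $S_e$ of at most $3q$ samples meeting every defect at $e$. Delete from list $e$ every sample that belongs to $S_e$, or is adjacent or similar to a member of $S_e$. This destroys all defects, and by (b) each list loses at most $3q(2q+1)\le M/2$ samples. In what remains, any two lists span a matching. There are also no similar pairs, so there is no $K_{2,q}$. With $\Delta=\lceil2\lambda M\rceil$ we have $2\Delta/\log\Delta\le5\lambda M/\log M\le M/2$, and Theorem~\ref{thm:ABD} applies.
\end{proof}

\subsection{Finding induced subdivisions in $K_{s,t}$-free expanders}

We now control the first steps of the arms, using the forbidden subgraph.

\begin{lemma}\label{lem:kst}
Let $t\ge s\ge2$ and let $h$ be sufficiently large in terms of $s$. Let $G$ be $K_{s,t}$-free and let $\Gamma$ be an $(L,p)$-expander with $p=4L^2(t/(K\rho))^{1/(s-1)}$. If
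\[
\theta\le\frac{\log h}{10^8s^2h^2},\qquad\rho\ge h^{3/2}\qquad\text{and}\qquad D\ge th^{3/2},
\]
then $G$ contains an induced proper subdivision of $K_h$.
\end{lemma}

\begin{proof}
Put $\beta=2(t/(K\rho))^{1/(s-1)}$, so that $p=2L^2\beta$ and $t/(K\rho)\le\beta\le p\le\theta$.

\medskip\noindent\textbf{Step 1: spreading.}
For $v\in B$ let $N_v=N_\Gamma(v)$, and let $T(v)$ be the set of vertices of $G$ with at least $\beta|N_v|$ neighbours in $N_v$. We claim that
\begin{equation}\label{eq:twins}
\sum_{y\in T(v)}|N_G(y)\cap N_v|\le3s|N_v|.
\end{equation}
This is the K\H{o}v\'ari--S\'os--Tur\'an argument. Let $T'=T(v)\setminus\{v\}$, and let $a\ge\beta|T'|$ be the average number of neighbours in $T'$ of a vertex of $N_v$. Any $s-1$ vertices of $T'$ have fewer than $t$ common neighbours in $N_v$. If $a\ge2s$, convexity and $|N_v|\ge K\rho$ give
\[
t\binom{|T'|}{s-1}>|N_v|\frac{(a/2)^{s-1}}{(s-1)!}\ge t\,\frac{|T'|^{s-1}}{(s-1)!},
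\]
which is false. So $a<2s$, and~\eqref{eq:twins} follows. In particular $|T(v)|\le3s/\beta$.

Let $v,X_1,X_2$ be a simple random walk. Then $\Pr[X_2=y]\le|N_G(y)\cap N_v|/(\rho|N_v|)$. Hence $\Pr[X_2\in T(v)]\le3s/\rho$, and for $y\in B\setminus T(v)$,
\[
\Pr[X_2=y]\le\beta/\rho\le\deg(y)/(2R).
\]
So $X_2$ becomes spread after conditioning on any event of probability at least $1/2$ which implies $X_2\notin T(v)$. As a walk from $A$ enters $B$ in one step, $\Gamma$ is spreading. We also see that $|B|\ge\rho/(2\beta)$.

\medskip\noindent\textbf{Step 2: branch vertices and arms.}
Join distinct $v,v'\in B$ if they are adjacent in $G$, or $v'\in T(v)$, or $v\in T(v')$. This graph has average degree at most $D+6s/\beta$. By Tur\'an's theorem it has an independent set of size at least $|B|/(D+7s/\beta)\ge(2L\beta+14s/\rho)^{-1}\ge h$. Choose $v_1,\dots,v_h$ from this set.

To define the random arm $W_i$, take a simple random walk $v_i,X_1,X_2$ and condition on the event that $X_1$ touches no $v_j$ with $j\ne i$ and $X_2\notin T(v_i)$. This event has probability at least $1-h\beta-3s/\rho\ge1/2$. Let $W_i$ consist of $X_1$ followed by a tail $Y_0=X_2,Y_1,\dots,Y_\ell$.

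Consider independent copies of $W_i$ and $W_j$, where $i=j$ is allowed. By~\eqref{eq:twins}, their first vertices touch with probability at most
\[
\frac{4}{|N_{v_i}||N_{v_j}|}\sum_{y\in N_{v_j}}\big(1+|N_G(y)\cap N_{v_i}|\big)\le4\Big(\beta+\frac{3s+1}{K\rho}\Big)\le16s\theta.
\]
With~\eqref{eq:tail}, the two arms touch with probability at most $16s\theta+7\theta\le20s\theta$.

Let $m=\lceil h^{1/(20s)}\rceil$. The \emph{head} of an arm is the set of vertices of $G$ formed by $X_1$ and the $Y_u$ with $u<m$. Two arms touch \emph{remotely} if they have two touching vertices, at least one of which is outside the head of its arm. By~\eqref{eq:late}, this has probability at most $3\theta/m^2$. Declare an outcome $W$ of $W_i$ good if it is clean and
\begin{equation}\label{eq:good}
\sum_{j=1}^h\Pr[W_j\text{ touches }W]\le2000sh\theta,\qquad\sum_{j=1}^h\Pr[W_j\text{ touches }W\text{ remotely}]\le\frac{300h\theta}{m^2}.
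\end{equation}
By~\eqref{eq:tail} and Markov's inequality, $W_i$ is good with probability at least $1-2h\theta-2/100\ge9/10$. Apply Lemma~\ref{lem:couple} with each $W_{ij}$ distributed as $W_i$. For every set $\mathcal A$ of arms, the resulting measure satisfies
\begin{equation}\label{eq:dom}
\mu(\text{connectors with an arm in }\mathcal A)\le2h\sum_j\Pr[W_j\in\mathcal A].
\end{equation}

\medskip\noindent\textbf{Step 3: the conflict graph is locally sparse.}
We verify the hypotheses of Lemma~\ref{lem:sparse} with $r=\binom h2$ and $\gamma=1/(40s)$. Note that $\eta\ge1/m$. Fix a connector $x$. By~\eqref{eq:good} and~\eqref{eq:dom}, $\mu(N(x))\le8000sh^2\theta\le\lambda$. In the same way, $\mu(N(x)\cap\Omega_e)\le8000sh\theta\le1/m$ for every $e$. It remains to check the third condition.

The head of a connector is the union of the heads of its arms, and has at most $4m$ vertices. A vertex $y$ of $G$ can be the first vertex of $W_j$ for only one $j$, and then with probability at most $2/(K\rho)$. A tail is at $y$ at any given time with probability at most $2KD/R=2p/D$. So by~\eqref{eq:dom}, the connectors whose head contains $y$ have measure at most
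\[
2h\Big(\frac{2}{K\rho}+\frac{2hmp}{D}\Big)\le\frac{4h\theta+4h^{1/2}m\theta}{t}\le\alpha,\qquad\text{where }\alpha=\frac{1}{t\sqrt h}.
\]

Define a measure $\sigma$ on $V(G)$ by letting $\sigma(y)\le\alpha$ be the $\mu$-measure of the connectors in $N(x)$ whose head contains $y$. Its total mass $\Sigma$ is at most $4m\lambda\le m^2/(2s)$. Let
\[
U=\{y\in V(G):\sigma(N_G(y))\ge m^{-3}\}.
\]
We claim that $|U|\le m^5$. Otherwise, a vertex drawn from $\sigma/\Sigma$ has on average at least $m^{-3}|U|/\Sigma\ge2s$ neighbours in $U$. By convexity, some $s$ vertices of $U$ then have a common neighbourhood of $\sigma$-measure at least $\Sigma\big(m^{-3}/(2\Sigma)\big)^s\ge m^{-5s}>h^{-1/2}=t\alpha$. This is impossible, as they have fewer than $t$ common neighbours.

Suppose that the head of a connector $z$ avoids $U$. For every member of $N(x)\cap N(z)$, either one of its arms touches an arm of $z$ remotely, or its head touches the head of $z$. Hence
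\[
\mu(N(x)\cap N(z))\le\frac{1200h^2\theta}{m^2}+4m(m^{-3}+\alpha)\le\frac1m,
\]
and $z$ is not similar to $x$. The connectors whose head meets $U$ have measure at most $m^5\alpha\le1/m$. So Lemma~\ref{lem:sparse} gives an independent transversal, and with it the subdivision.
\end{proof}

\subsection{Finding induced subdivisions in $C_{2k}$-free expanders}

Here the branch vertices have few neighbours to spare, so we fix the first vertex of each arm in advance. For a $C_{2k}$-free graph $G$, put $\chi=1$ if $G$ has girth at least $5$, and $\chi=2k-2$ otherwise. In this subsection we write $\kappa=8k$ and $m=\min\{k,4\}$.

\begin{lemma}\label{lem:cycle}
For all $k\ge3$ and $0<\eps\le1/100$ there is a $c>0$ such that the following holds for $h\ge1/\eps$. Let $G$ be $C_{2k}$-free and let $\Gamma$ be an $(L,p)$-expander with $p=2\kappa^mL^2/(K\rho^{m-1})$. Let $B^*=\{v\in B:\deg(v)\ge(1+6\eps)\chi h\}$. If
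\[
h^2\theta\le c,\qquad L^2/\rho\le c\qquad\text{and}\qquad\pi(B^*)\ge\eps/2,
\]
then $G$ contains an induced proper subdivision of $K_h$.
\end{lemma}

We need two local properties of $C_{2k}$-free graphs. The first is a form of the breadth-first search argument of Bondy and Simonovits~\cite{BS}.

\begin{lemma}\label{lem:orient}
Let $v$ be a vertex of a $C_{2k}$-free graph $G$. The edges with an end at distance at most $k-1$ from $v$ can be oriented so that all out-degrees are at most $\kappa$.
\end{lemma}

\begin{proof}
Let $V_i$ be the set of vertices at distance $i$ from $v$. Suppose that, for some $1\le i\le k-1$, there is a connected bipartite subgraph $H$ of minimum degree at least $2k$ with sides $X\subseteq V_i$ and $Y\subseteq V_i\cup V_{i+1}$. In a breadth-first search tree rooted at $v$, the deepest common ancestor of $X$ lies in $V_{i-a}$ for some $1\le a\le k-1$. Colour each vertex of $X$ by the child of this ancestor from which it descends.

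At least two colours occur, so $H$ contains a path $xyx'$ whose ends have different colours. Greedily find a path with $2(k-a)-1$ edges in $H-\{x,x'\}$ from $y$ to some $x''\in X$. We may assume that $x''$ and $x$ have different colours. They are joined by a path of length $2(k-a)$ in $H$ and by a path of length $2a$ in the tree, and these form a $C_{2k}$.

So no such $H$ exists. Taking a maximum cut in the second case, we see that $G[V_i,V_{i+1}]$ is $2k$-degenerate and $G[V_i]$ is $4k$-degenerate for all $0\le i\le k-1$. Orient each of these graphs along a degeneracy ordering.
\end{proof}

The second property is where the constant $2k-2$ comes from.

\begin{lemma}\label{lem:colour}
Let $v$ be a vertex of a $C_{2k}$-free graph $G$. Let $J$ be the graph on $N_G(v)$ in which two vertices are joined if they are adjacent or have at least $4k$ common neighbours in $G$. Then $J$ is $\chi$-colourable.
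\end{lemma}

\begin{proof}
If $G$ has girth at least $5$, then $J$ has no edges. In general it suffices to show that $J$ has no path $x_0\dots x_{2k-2}$, since then it is $(2k-3)$-degenerate. Given such a path, greedily replace each of its edges not in $G$ by a path of length two through a new common neighbour other than $v$. This gives a path in $G-v$ on which the $x_i$ occupy positions $0=a_0<\dots<a_{2k-2}$, with all gaps equal to $1$ or $2$. Two positions are congruent modulo $2k-2$. Either they differ by exactly $2k-2$, or all gaps equal $2$ and $a_{k-1}-a_0=2k-2$. In both cases a subpath forms a $C_{2k}$ with $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Implicit constants in this proof depend only on $k$ and $\eps$, and $c$ is small in terms of them. Put $\delta=10^{-4}$.

For each $v$ fix an orientation as in Lemma~\ref{lem:orient}. Call a walk \emph{backward for $v$} if each of its steps traverses an edge against this orientation. At most $\kappa^u$ such walks of length $u$ end at a given vertex. A step of the simple random walk on $\Gamma$, taken from a vertex within distance $k-1$ of $v$, fails to be backward with probability at most $\kappa/\rho$.

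Let $X_0=x,X_1,\dots,X_m$ be a simple random walk from any vertex $x$. It follows a given walk $x_0\dots x_m$ from $x$ to $y$ with probability $\deg(y)/\prod_{i=0}^m\deg(x_i)$, and at least two of the $x_i$ lie on side $B$. Therefore
\begin{equation}\label{eq:back}
\Pr[\text{the walk is backward for }x\text{ and }X_m=y]\le\frac{\kappa^m\deg(y)}{K^2\rho^{m+1}}=\frac{\deg(y)}{2R}.
\end{equation}
The walk is backward for $x$ with probability at least $1-4\kappa/\rho\ge1/2$, so $\Gamma$ is spreading. The next claim provides the initial segments of the arms at a single branch vertex.

\begin{claim}\label{claim:fan}
For each $v\in B$ there are a set $T_v\subseteq N_\Gamma(v)$ of size at least $(1-\eps)\deg(v)/\chi$ and independent random walks $Z_{v,x}$, $x\in T_v$, such that for each $x\in T_v$:
\begin{enumerate}
\item $Z_{v,x}$ is the $m$-step simple random walk from $x$, conditioned on an event of probability at least $1/2$, and its last vertex is spread;
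\item $\sum_{x'\in T_v\setminus\{x\}}\Pr[Z_{v,x}\text{ touches }Z_{v,x'}]\le\delta$.
\end{enumerate}
\end{claim}

We first finish the proof of the lemma using the claim. Choose $v_1,\dots,v_{2h}$ independently from $\pi$ conditioned on $B^*$. For each $i$, choose a uniformly random sequence of $h'=\lceil(1+\eps)h\rceil$ distinct vertices $x_{i,1},\dots,x_{i,h'}$ of $T_{v_i}$, which is possible by the definition of $B^*$. Let $Z^+_{i,a}$ be the walk formed by $v_i$ followed by $Z_{v_i,x_{i,a}}$.

Averaged over these choices, the law of $Z^+_{i,a}$ is at most $8\chi/\eps$ times that of a stationary simple random walk. By~\eqref{eq:touch}, two independent vertices with law $\pi$ touch with probability at most $4KD^2/\vol(\Gamma)\le4p$. So for $i\ne i'$, the independent walks $Z^+_{i,a}$ and $Z^+_{i',a'}$ touch with probability $O(p)$. Call $(i,a)$ \emph{bad} if, conditionally on all the chosen vertices,
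\[
\sum_{i'\ne i}\sum_{a'}\Pr[Z^+_{i,a}\text{ touches }Z^+_{i',a'}]>\delta.
\]
By Markov's inequality, the expected number of bad pairs is $O(h^4p)=O(ch^2)$. Fix a choice with fewer than $\eps h^2$ bad pairs. Then at least $h$ indices $i$ belong to fewer than $\eps h$ bad pairs each, and we may assume that $1,\dots,h$ are among them. No two of $v_1,\dots,v_h$ touch, as otherwise all their pairs would be bad.

For each $i\in[h]$, assign to the indices $j\in[h]\setminus\{i\}$ distinct pairs $(i,a)$ that are not bad. Let $W_{ij}$ be the corresponding walk $Z_{v_i,x_{i,a}}$, continued by a tail from its last vertex. By~\eqref{eq:tail}, this arm is clean with probability at least $1-\delta-2h\theta$. If the arms are sampled independently, then the claim and~\eqref{eq:tail} give
\[
\sum_{(i',j')\ne(i,j)}\Pr[W_{ij}\text{ touches }W_{i'j'}]\le2\delta+O(h^2\theta)\le3\delta.
\]
Declare an outcome $W$ of $W_{ij}$ good if it is clean and $\sum_{(i',j')\ne(i,j)}\Pr[W_{i'j'}\text{ touches }W]\le1/32$. By Markov's inequality this has probability at least $9/10$, so Lemma~\ref{lem:couple} applies. Every connector $x$ then satisfies $\mu(N(x))\le2\cdot2/32=1/8$, and Lemma~\ref{lem:lll} gives the subdivision.
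\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:fan}]
By Lemma~\ref{lem:colour}, there is a set $T\subseteq N_\Gamma(v)$ of size at least $\deg(v)/\chi$ which is independent in $G$ and in which every two vertices have fewer than $4k$ common neighbours. Let $S$ be the set of vertices of $G$ with at least two neighbours in $T$. It is disjoint from $T$.

Assign to each vertex of $S\setminus\{v\}$ a pair of its neighbours in $T$. Each pair is used fewer than $4k$ times. The pairs used form a graph on $T$ with no path of $k-1$ edges, since such a path would give a $C_{2k}$ through $v$. This graph has at most $k|T|$ edges, so $|S|\le4k^2|T|+1$. By Lemma~\ref{lem:orient}, $e(T,S)\le\kappa(|T|+|S|)=O(|T|)$. Discard the vertices of $T$ with more than $\rho/4$ neighbours in $S$. There are $O(|T|/\rho)\le\eps|T|/2$ of them.

For each remaining $x$, let $Z_{v,x}$ be the simple random walk $X_0=x,X_1,\dots,X_m$ conditioned on the following event: $X_1\notin S$, the walk $X_0X_1X_2$ is backward for $v$, and the whole walk is backward for $x$. This event has probability at least $3/4-6\kappa/\rho\ge1/2$, so the first property follows from~\eqref{eq:back}.

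Let $\sigma_u(y)$ be the expected number of these walks that are at $y$ at time $u$. A vertex outside $S$ has at most one neighbour in $T$, so $\sigma_1(y)\le2/\rho$. For $u\ge2$ we have, in terms of the unconditioned walks,
\begin{equation}\label{eq:load}
\sigma_u(y)\le2\sum_{x\in T}\Pr\big[X_0X_1X_2\text{ is backward for }v\text{ and }X_u=y\bigm|X_0=x\big]\le\frac{2\kappa^2\deg(y)}{K\rho^3}.
\end{equation}
Indeed, for $u=2$ at most $\kappa^2$ walks contribute, each with probability at most $1/(K\rho^2)$, and $\deg(y)\ge\rho$. A bound proportional to the degree is then preserved by further steps.

We now bound the expected number of touching pairs of walks, according to the two times at which they touch. The times $(0,0)$ and $(0,1)$ are impossible, since $T$ is independent and $X_1\notin S$. At time $1$ the walks are within distance $2\le k-1$ of $v$, so by Lemma~\ref{lem:orient} the times $(1,1)$ contribute at most
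\[
\sum_{y\text{ touches }y'}\sigma_1(y)\sigma_1(y')\le(2\kappa+1)|T|\cdot\frac2\rho.
\]
In all other cases one of the times is at least $2$, and~\eqref{eq:touch} and~\eqref{eq:load} bound the contribution by $O(|T|L^2/\rho)$. The total is $O(c|T|)$. By Markov's inequality, the second property holds after discarding at most $\eps|T|/2$ further vertices.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

It remains to check that the gain in $K$ outweighs the losses in the dichotomy. In both proofs we may assume that $G$ is balanced. We write $d$ for its average degree and suppose, for a contradiction, that it has no induced proper subdivision of $K_h$.

\begin{proof}[Proof of Theorem~\ref{thm:kst}]
By increasing $C_s$, we may assume that $h$ is large in terms of $s$. Apply Lemma~\ref{lem:dich} with $\eps=1/100$ and $j_0=1000$, and then Lemma~\ref{lem:exp} with $p=4L^2(t/(K\rho))^{1/(s-1)}$. We obtain an $(L,p)$-expander with
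\[
\theta=4C_0L^{42}\Big(\frac{d}{K\rho}\Big)^{1/(s-1)}\Big(\frac td\Big)^{1/(s-1)}.
\]
In the first outcome of the dichotomy, $L$ and $d/(K\rho)$ are absolute constants. In the second, $L=5j^5$ and $d/(K\rho)=5j^22^{-j}$. So in both cases $\theta=O_s((t/d)^{1/(s-1)})$, uniformly in $j$. This is at most $\log h/(10^8s^2h^2)$ if $C_s$ is large. Since $d\ge th^2/\log h$, we also have $D\ge d\ge th^{3/2}$ and $\rho=\Omega_s(d/\log^2d)\ge h^{3/2}$. Lemma~\ref{lem:kst} now gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
After decreasing $\eps$, we may assume that $\eps\le1/100$ and $d\ge(1+10\eps)\chi h$. For $k=3$ we take $\eps=1/100$. Let $m=\min\{k,4\}$, let $c$ be given by Lemma~\ref{lem:cycle}, and let $j_0$ be large in terms of $k$, $\eps$ and $c$. As $G$ is $K_{k,k}$-free, we can apply Lemma~\ref{lem:dich} with $s=t=k$, and then Lemma~\ref{lem:exp} with $p$ as in Lemma~\ref{lem:cycle}. This gives an $(L,p)$-expander $\Gamma$ of density at least $\rho$, with
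\[
h^2\theta=O_k\Big(\frac{L^{42}h^2}{K\rho^{m-1}}\Big).
\]
Both $L$ and $d/\rho$ are at most polylogarithmic in $d$, so $L^2/\rho\le c$ for large $h$.

In the second outcome of the dichotomy, $h^2\theta=O_k(j^{214}2^{-j})\le c$ by the choice of $j_0$. Every vertex of $B$ has degree at least $K\rho\ge d$, so $\pi(B^*)=1/2$.

In the first outcome, $h^2\theta=O_{k,j_0}(h^2/d^{m-1})$. This is at most $c$ if $k\ge4$ and $h$ is large, and also if $k=3$ and $d\ge Ch$ for a large absolute constant $C$. The average degree of $\Gamma$ is at least $2\rho=(1-2\eps)d$. Hence the vertices of degree less than $(1-3\eps)d$ have $\pi$-measure at most $(1-3\eps)/(1-2\eps)\le1-\eps$. All other vertices have degree at least $(1-3\eps)(1+10\eps)\chi h\ge(1+6\eps)\chi h$. Since $K=1$, we may swap the two sides if necessary to ensure that $\pi(B^*)\ge\eps/2$.

In either case Lemma~\ref{lem:cycle} gives a contradiction.
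\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have not determined the leading constant for $C_6$, where the construction in the introduction gives $\tau(C_6,h)\ge4(h-6)$. The difficulty is that a $C_6$-free graph of degree $d$ may have only $O(d^3)$ vertices. The second neighbourhoods of $\Theta(d)$ branch vertices can then cover a constant proportion of the graph. For $k\ge4$, it is natural to ask whether $\tau(C_{2k},h)=(2k-2)h+O_k(1)$.

For $t$ much smaller than $\log h$, a factor of $h^{O(s^2/t)}$ separates Theorem~\ref{thm:kst} from the random lower bound. As observed in~\cite{HMMS}, improving the lower bound through independence numbers runs into open Ramsey problems. The same is true of the upper bound. An induced subdivision of $K_h$ in a $C_4$-free graph contains an independent set of size $\Omega(h^2)$. So a bound $\tau(C_4,h)=O(h^{2-\eps})$ would, by Tur\'an's theorem, give $R(C_4,K_n)=O(n^{2-\eps/2})$ and settle a well-known problem of Erd\H{o}s.

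\begin{thebibliography}{99}\small
\bibitem{ABD} J. Anderson, A. Bernshteyn and A. Dhawan, Colouring graphs with forbidden bipartite subgraphs, \emph{Combin. Probab. Comput.} 32 (2023); arXiv:2107.05595.
\bibitem{BT} B. Bollob\'as and A. Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998).
\bibitem{BS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974).
\bibitem{BBCD} R. Bourneuf, M. Buci\'c, L. Cook and J. Davies, On polynomial degree-boundedness, \emph{Adv. Comb.} (2024).
\bibitem{BFU} A. Broder, A. Frieze and E. Upfal, Static and dynamic path selection on expander graphs: a random walk approach, \emph{Random Structures Algorithms} 14 (1999).
\bibitem{DGHMS} X. Du, A. Gir\~ao, Z. Hunter, R. McCarty and A. Scott, Induced $C_4$-free subgraphs with large average degree, \emph{J. Combin. Theory Ser. B} (2025).
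\bibitem{FLSUW} Z. F\"uredi, F. Lazebnik, \'A. Seress, V. Ustimenko and A. Woldar, Graphs of prescribed girth and bi-degree, \emph{J. Combin. Theory Ser. B} 64 (1995).
\bibitem{GH25} A. Gir\~ao and Z. Hunter, Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree, \emph{Int. Math. Res. Not.} (2025).
\bibitem{GH26} A. Gir\~ao and Z. Hunter, Induced subdivisions of $K_{d+1}$ in graphs of high girth, arXiv:2603.09521.
\bibitem{GMT} S. Goel, R. Montenegro and P. Tetali, Mixing time bounds via the spectral profile, \emph{Electron. J. Probab.} 11 (2006).
\bibitem{HMMS} Z. Hunter, A. Milojevi\'c, P. Morawski and B. Sudakov, Nearly tight bounds for induced subdivisions, arXiv:2607.06444.
\bibitem{JS} O. Janzer and B. Sudakov, Resolution of the Erd\H{o}s--Sauer problem on regular subgraphs, \emph{Forum Math. Pi} 11 (2023).
\bibitem{JLMY} T. Jiang, S. Letzter, A. Methuku and L. Yepremyan, Rainbow subdivisions of cliques, \emph{Random Structures Algorithms} 64 (2024).
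\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996).
\bibitem{KN} M. Krivelevich and R. Nenadov, Complete minors in graphs without sparse cuts, \emph{Int. Math. Res. Not.} (2021).
\bibitem{KW} P. Kuang and Y. Wang, Induced subdivisions in graphs of large girth, arXiv:2605.17218.
\bibitem{KO} D. K\"uhn and D. Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, \emph{Combinatorica} 24 (2004).
\bibitem{LP} D. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society, 2017.
\bibitem{LM} H. Liu and R. Montgomery, A proof of Mader's conjecture on large clique subdivisions in $C_4$-free graphs, \emph{J. Lond. Math. Soc.} 95 (2017).
\bibitem{LS} P.-S. Loh and B. Sudakov, Independent transversals in locally sparse graphs, \emph{J. Combin. Theory Ser. B} 97 (2007).
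\bibitem{Mader} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967).
\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{PRS} L. Pyber, V. R\"odl and E. Szemer\'edi, Dense graphs without 3-regular subgraphs, \emph{J. Combin. Theory Ser. B} 63 (1995).
\end{thebibliography}

\end{document}
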